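\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bbot}{{\perp\!\!\!\perp}}
\newcommand{\force}{\Vdash}
\newcommand{\ps}{\cdot}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\neps}{\mathrel{\not\!\varepsilon}}
\newcommand{\trl}{\mathrel{\triangleleft}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ccc}{\mathsf{cc}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\parr}{\mathsf{par}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\ZFe}{\mathrm{ZF}_{\varepsilon}}
\newcommand{\ZFp}{\mathrm{ZF}_{\varepsilon}^{+}}
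\newcommand{\CCR}{\mathrm{CC}_{\RR}}
\newcommand{\cqfd}{\par\nopagebreak\noindent\hspace*{1em}{\scshape q.e.d.}\par}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Realizability algebras:\\ a program for the axiom of determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A proof becomes a program once each axiom it uses has been given one. This was done for the excluded middle by Griffin~\cite{griffin}. Krivine's classical realizability does it for ZF with dependent choice~\cite{kr2}, for an ultrafilter on $\mathbb{N}$ and a well ordering of $\RR$~\cite{kr1}, and for the axiom of choice~\cite{kr4}. The introduction of~\cite{kr1} asks for the same treatment of large cardinals and of the \emph{axiom of determinacy} AD, which says that every infinite two-player game on the integers is determined. Several large cardinal axioms have since been realized by Fontanella, Geoffroy and Matthews~\cite{fgm}. Determinacy is discussed by Coquand~\cite{coquand} in connection with the game semantics and the modified realizability of~\cite{bbc}, but we know of no treatment of it in classical realizability.

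The method of~\cite{kr1} is to add a generic object which makes the axiom true. Determinacy, on the contrary, has to be inherited from the ground model. But a realizability model has in general new reals, and therefore new games, and a single Cohen real is already enough to destroy AD (see~\cite{it}).

We prove the following, for ground models of ZF with countable choice for reals. They include the models of ZFC and those of ZF + AD.

i)~There is a closed $\lambda$-term, with $\ccc$ as its only instruction, which realizes ``AD holds in $L(\RR)$'' \emph{in every countable realizability algebra}, as soon as this sentence is true in the ground model. This hypothesis is necessary (corollary~\ref{ad}).

ii)~Under the same hypothesis, every sentence true in $L(\RR)$ has such a program. The method also applies to the stronger axioms, such as the determinacy $\mathrm{AD}_{\RR}$ of games on the reals, and to Solovay's axiom ``every set of reals is measurable''. Each of them is realized in an inner model which contains \emph{all the reals} of the realizability model (theorem~\ref{main}).

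iii)~The inner model cannot be dispensed with. If the ground model satisfies the axiom of choice, then the negation of AD is realized in every countable algebra (theorem~\ref{limit}).

It matters in (i) and (ii) that the program is the same for all algebras. In order to study the execution of an extracted program, one chooses the set $\bbot$ of processes \emph{after} the program, to fit the behaviour which is to be established. Moreover, the programs remain correct when countably many arbitrary instructions are added to the language.

The proof has three steps. First we find, inside each realizability model, an inner model $M$ which has the theory of the ground model. This is a theorem of Krivine~\cite{kr3} when the ground model satisfies choice. We give another construction, which needs no choice and rests on three short programs for running coroutines. Next we show that, for a countable algebra, every subset of $M$ is the union of a subfamily of a countable family belonging to $M$. It follows that each real is generic over $M$ for a countable set of conditions; this deduction is a variant of Balcar's theorem on supports~\cite{balcar}. Finally we take the ultrapower of a model of determinacy by all these generic reals together. For Cohen extensions, such ultrapowers go back to Kechris and Woodin~\cite{kw}.

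{\small{\bfseries Remark.} A proof from AD of a sentence of second order arithmetic is turned into a program in the modular way required in~\cite{kr1}. The $\lambda$-term of the proof is kept unchanged, and a library program is substituted for each axiom (corollary~\ref{programs}). We write out the components from which the library programs are made. The terms which join these components are extracted from the proofs below by the adequacy lemma. They are computable but long, and we do not write them.\par}

\section*{Realizability algebras}

We use the realizability algebras of~\cite{kr1}. Such an algebra $\cA$ has a set $\Lambda$ of \emph{terms} and a set $\Pi$ of \emph{stacks}. From $\xi,\eta\in\Lambda$ and $\pi\in\Pi$ one forms the term $\xi\eta$, the stack $\xi\ps\pi$ and the \emph{process} $\xi\star\pi$. There is a preorder $\succ$ on processes, called execution, and a set $\bbot$ of processes, called the \emph{pole}, such that $p\succ p'$ and $p'\in\bbot$ imply $p\in\bbot$.

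A \emph{quasi-proof} is a closed term built by application from the combinators $B,C,E,I,K,W,\ccc$. It has a value in every algebra. We write $\lambda$-terms as abbreviations for their compilations into combinators, and $\xi\eta\zeta$ for $(\xi\eta)\zeta$. If $\Y$ is Turing's fixed point combinator, we have
\[
\xi\eta\star\pi\succ\xi\star\eta\ps\pi,\qquad
\lambda x.t\star\xi\ps\pi\succ t[\xi/x]\star\pi,\qquad
\Y\star\xi\ps\pi\succ\xi\star\Y\xi\ps\pi .
\]
The algebra is called \emph{countable} if $\Lambda$ is countable. The standard algebras of~\cite{kr1} are countable, whatever their pole.

\subsection*{Realizability for set theory}

The \emph{ground model} is a model of ZF which contains the algebra. A \emph{ground formula} is a formula of set theory, written with $\neg,\land,\forall$, a constant for $\cA$, and symbols for definable functions. A \emph{ground theorem} is a ground formula provable from ZF, the definitions of these symbols, and the axiom ``$\cA$ is a realizability algebra''.

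The language $\cL$ has the same constant and function symbols, and three relation symbols $\neps,\notin,\subset$. Its formulas are written with $\bot,\to,\forall$. We write $x\eps y$ for $x\neps y\to\bot$, and $x\simeq y$ for $x\subset y\land y\subset x$; the formula $X,X'\to X''$ is $X\to(X'\to X'')$. Each closed formula $X$ of $\cL$, with parameters in the ground model, has a value $\|X\|\subset\Pi$. We put
\[
|X|=\{\xi\in\Lambda\,;\ \xi\star\pi\in\bbot\text{ for all }\pi\in\|X\|\},
\]
and we write $\xi\force X$ for $\xi\in|X|$. The clauses which we need are:
\begin{gather*}
\|\bot\|=\Pi,\qquad \|a\neps b\|=\{\pi\in\Pi\,;\ (a,\pi)\in b\},\\
\|X\to X'\|=\{\xi\ps\pi\,;\ \xi\force X,\ \pi\in\|X'\|\},\qquad
\|\forall x\,X(x)\|=\textstyle\bigcup_a\|X(a)\| .
\end{gather*}
For each fixed $X$, the relation $t\force X(\vec x)$ is expressed by a ground formula.

The theory $\ZFe$ of~\cite{kr2} consists of the two axioms
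\[
x\in y\leftrightarrow(\exists z\eps y)\,x\simeq z,\qquad x\subset y\leftrightarrow(\forall z\eps x)\,z\in y,
\]
and of the axioms and schemes of pairing, union, power set, infinity, comprehension, collection and induction for the non extensional relation $\varepsilon$. The schemes range over all formulas of $\cL$. If $\cN$ is a model of $\ZFe$, its quotient by $\simeq$, with the relation $\in$, is a model of ZF. This quotient satisfies comprehension and collection for all formulas of $\cL$ which are compatible with $\simeq$. A sentence of ZF is read in $\cL$ by taking $\simeq$ for equality.

\begin{theorem}[Krivine]\label{adequacy}
i)~(Adequacy lemma.) Suppose that $x_1:X_1,\ldots,x_n:X_n\vdash t:X$ in classical natural deduction, and that $\xi_i\force X_i$ for each $i$. Then $t[\xi_1/x_1,\ldots,\xi_n/x_n]\force X$.\\
ii)~For each axiom of $\ZFe$, one can compute a quasi-proof which realizes it in every algebra.
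\end{theorem}

See~\cite{kr2} or~\cite[section~2]{kr4}. The axiom of choice is not needed in the ground model; an exposition over ZF is given in~\cite{matthews}.

\section*{Coroutines}

In this section and the next one, the algebra is arbitrary. For $X\subset\Lambda$ we put
\[
\neg X=\{\eta\in\Lambda\,;\ \eta\star\xi\ps\pi\in\bbot\text{ for all }\xi\in X\text{ and }\pi\in\Pi\}.
\]
Two facts will be used constantly. If $\eta\in\neg X$ and $\xi\in X$, then $\eta\xi\force\bot$. If $t[\xi/x]\force\bot$ for all $\xi\in X$, then $\lambda x.t\in\neg X$.

The operation $\neg$ reverses inclusion, so that $\neg\neg$ is increasing. For each ordinal $\alpha$, we define
\[
\TT_{<\alpha}=\bigcup_{\beta<\alpha}\TT_\beta,\qquad \TT_\alpha=\neg\neg\TT_{<\alpha};
\qquad\text{then}\qquad \TT=\bigcup_\alpha\TT_\alpha,\qquad \SSS=\neg\TT .
\]
Thus $\TT=\neg\neg\TT$, and $\TT$ is the least set $X$ such that $\neg\neg X\subset X$.

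\begin{lemma}\label{fix}
i)~$\neg\TT=\SSS$ and $\neg\SSS=\TT$.\\
ii)~If $X\subset\neg\neg X$, then $X\subset\SSS$. In particular, $\TT\subset\SSS$.
\end{lemma}

i)~Immediate.\\
ii)~From $X\subset\neg\neg X$ we get $\neg\neg(\neg X)\subset\neg X$, so that $\TT\subset\neg X$. Hence $X\subset\neg\neg X\subset\neg\TT=\SSS$.
\cqfd

We define three quasi-proofs:
\begin{align*}
\idle&=\Y\,\lambda i\lambda k.\,k\,i\,,\\
\parr&=\Y\,\lambda p\lambda u\lambda v\lambda k.\,u\,\bigl(\lambda x.\,v\,(\lambda y.\,k\,(p\,x\,y))\bigr),\\
\rec&=\Y\,\lambda r\lambda f\lambda c\lambda z.\,c\,\bigl(\lambda d.\,f\,(\lambda e.\,r\,f\,(\parr\,d\,e))\,z\bigr).
\end{align*}

{\bfseries Notation.} We write $\xi\parallel\eta$ for $\parr\,\xi\,\eta$, and $X\parallel X'$ for $\{\xi\parallel\eta\,;\ \xi\in X,\ \eta\in X'\}$.

\begin{lemma}\label{par}
i)~$\idle\in\SSS$.\\
ii)~$\SSS\parallel\SSS\subset\SSS$.\\
iii)~$\TT_\alpha\parallel\SSS\subset\TT_\alpha$ and $\SSS\parallel\TT_\alpha\subset\TT_\alpha$, for every ordinal $\alpha$.
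\end{lemma}

i)~We have $\idle\star k\ps\pi\succ k\star\idle\ps\pi$. Therefore $\{\idle\}\subset\neg\neg\{\idle\}$, and lemma~\ref{fix}(ii) applies.

For (ii) and (iii), we first show:
\[
\text{if }X\parallel X'\subset X'',\text{ then }(\neg\neg X)\parallel(\neg\neg X')\subset\neg\neg X''.\tag{$*$}
\]
Let $\xi\in\neg\neg X$, $\eta\in\neg\neg X'$ and $k\in\neg X''$. For each $x\in X$, we have $\lambda y.\,k(x\parallel y)\in\neg X'$. Hence the term $\zeta=\lambda x.\,\eta(\lambda y.\,k(x\parallel y))$ is in $\neg X$, and $(\xi\parallel\eta)\star k\ps\pi\succ\xi\star\zeta\ps\pi\in\bbot$.

ii)~Since $\SSS=\neg\neg\SSS$, $(*)$ gives $\SSS\parallel\SSS\subset\neg\neg(\SSS\parallel\SSS)$. We apply lemma~\ref{fix}(ii).

iii)~By induction on $\alpha$. We have $\TT_{<\alpha}\parallel\SSS\subset\TT_{<\alpha}$ and $\SSS\parallel\TT_{<\alpha}\subset\TT_{<\alpha}$, and we apply $(*)$.
\cqfd

{\small{\bfseries Remark.} These terms behave as coroutines. A coroutine receives a continuation $k$ and computes for a while. It may then suspend itself, by handing its own remainder to $k$. The coroutines in $\SSS$ may go on doing so forever, and $\idle$ does nothing else. Those in $\TT$ reach the pole if they are resumed often enough. The term $\parr$ is a round-robin scheduler: it runs two coroutines for one turn each, then suspends itself.\par}

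\subsection*{Truth in the ground model}

For each ground formula $F(\vec x)$, we define a function symbol $d_F$ by
\[
d_F(\vec a)=\{\emptyset\}\times\{\xi\ps\pi\,;\ \xi\in X,\ \pi\in\Pi\},
\]
where $X=\TT$ if $F(\vec a)$ is true and $X=\SSS$ otherwise. We denote by $[F]$ the formula $\emptyset\neps d_F(\vec x)$ of $\cL$. By lemma~\ref{fix}(i):
\[
|[F(\vec a)]|=\SSS\ \text{ if $F(\vec a)$ is true;}\qquad |[F(\vec a)]|=\TT\ \text{ if $F(\vec a)$ is false.}
\]
We shall also use the following function symbols, where $X(x,z)$ is a formula of $\cL$:

$\bullet$~~$w(x)=(x\cup\{\emptyset\})\times\Pi$;\\
$\bullet$~~$n(x,y)=y$ if $y\in x$, and $n(x,y)=\emptyset$ otherwise;\\
$\bullet$~~$m_X(t,x,y,z)=y$ if $t\force X(y,z)$, and $m_X(t,x,y,z)=x$ otherwise.

The theory $\ZFp$ is obtained by adding to $\ZFe$ the universal closures of the formulas below. The letters $F,G$ stand for ground formulas, and $X$ for a formula of $\cL$. An equivalence counts as two implications.

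(1)~~$X(s)\to X(s')$, whenever $s=s'$ is a ground theorem.\\
(2)~~$[F]$, whenever $F$ is a ground theorem.\\
(3)~~$\neg[F]\leftrightarrow[\neg F]$; \ \ $\forall x[F]\leftrightarrow[\forall x\,F]$; \ \ $[F\land G]\to[F]$; \ \ $[F\land G]\to[G]$.\\
(4)~~$[F],[G]\to[F\land G]$.\\
(5)~~$\forall x\bigl(\forall y([y\in x]\to\neg X(y))\to\neg X(x)\bigr)\to\forall x\,\neg X(x)$.\\
(6)~~$n(x,y)\eps w(x)$.\\
(7)~~$[\rk x\le\rk y]\to y\neps x$.\\
(8)~~$X(x,z),\ \forall t\bigl([t\in\Lambda\land t\force X(x,z)],\ \forall y\,X(m_X(t,x,y,z),z)\to\bot\bigr)\to\bot$.

\begin{theorem}\label{axioms}
In every algebra, these axioms are realized as follows: $(1)$, $(3)$ and $(6)$ by $I$; \ $(2)$~by $\idle$; \ $(4)$~by $\lambda x\lambda y.\,\parr\,x\,y$; \ $(5)$~by $\lambda f.\,\rec\,f\,\idle$; \ $(7)$~by $\lambda c.\,c\;\idle$; \ $(8)$~by $\lambda x\lambda k.\,k\;\idle\;x$.
\end{theorem}

Note that $I\force X\to X'$ whenever $|X|\subset|X'|$. This gives (1). Axiom (2) follows from lemma~\ref{par}(i).

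(3)~We have $|\neg[F]|=\neg|[F]|=|[\neg F]|$, by lemma~\ref{fix}(i). Since $\TT\subset\SSS$, the set $|\forall x[F]|=\bigcap_a|[F(a)]|$ is $\SSS$ if every $F(a)$ is true, and $\TT$ otherwise. So it is equal to $|[\forall x\,F]|$. In the same way, $|[F\land G]|=|[F]|\cap|[G]|$.

(4)~This is lemma~\ref{par}(ii) and (iii).

(5)~Let $f$ realize the hypothesis of (5). We first show that, for each set $a$ and each $D\subset\Lambda$:

$(**)$~~if $\rec\,f\,(d\parallel e)\force\neg X(b)$ for all $d\in D$, all $b$ and all $e\force[b\in a]$, then $\rec\,f\,c\force\neg X(a)$ for all $c\in\neg\neg D$.

Indeed, let $\zeta\force X(a)$. For each $d\in D$, the term $\lambda e.\,\rec\,f\,(d\parallel e)$ realizes $\forall y([y\in a]\to\neg X(y))$. By the hypothesis on $f$, the term $k=\lambda d.\,f\,(\lambda e.\,\rec\,f\,(d\parallel e))\,\zeta$ is therefore in $\neg D$. Hence $\rec\,f\,c\star\zeta\ps\pi\succ c\star k\ps\pi\in\bbot$.

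We now show, by induction on $\alpha$, that $\rec\,f\,c\force\neg X(a)$ for all $c\in\TT_\alpha$ and all $a$. We apply $(**)$ with $D=\TT_{<\alpha}$. In all cases $e\in\SSS$, so that $d\parallel e\in\TT_{<\alpha}$ by lemma~\ref{par}(iii), and the induction hypothesis applies.

Finally we show, by $\in$-induction on $a$, that $\rec\,f\,c\force\neg X(a)$ for all $c\in\SSS$. We apply $(**)$ with $D=\SSS$. If $b\in a$, then $d\parallel e\in\SSS$ and we use the induction hypothesis. If $b\notin a$, then $e\in\TT$, hence $d\parallel e\in\TT$, and we use the preceding paragraph. It remains to take $c=\idle$.

(6)~We have $\|n(a,b)\neps w(a)\|=\Pi$, so that this formula has the value of $\bot\to\bot$.

(7)~If $\|b\neps a\|\ne\emptyset$, then $\rk b<\rk a$. A realizer $c$ of $[\rk a\le\rk b]$ is then in $\TT=\neg\SSS$, and $c\;\idle\force\bot$.

(8)~Let $\xi\force X(a,c)$, and let $k$ realize the second hypothesis of (8) for $x=a$, $z=c$. We give the variable $t$ the value $\xi$ itself. The ground formula in brackets is then true, and $\idle$ realizes the bracket. By the definition of $m_X$, we have $\xi\force X(m_X(\xi,a,b,c),c)$ for every $b$. Therefore $k\;\idle\;\xi\force\bot$.
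\cqfd

\begin{corollary}\label{method}
Let $H$ be a ground sentence, and $X$ a sentence of $\cL$ which holds in every model of $\ZFp+[H]$. From $H$ and $X$ one can compute a quasi-proof which realizes $X$, for every ground model and every algebra such that $H$ is true.
\end{corollary}

By the completeness theorem, we can find a proof of $[H]\to X$ in $\ZFp$. Theorems~\ref{adequacy} and~\ref{axioms} turn it into a quasi-proof $\theta$ which realizes $[H]\to X$ in every algebra. If $H$ is true, then $\idle\force[H]$, and therefore $\theta\;\idle\force X$.
\cqfd

\section*{The inner model $M$}

From now on, $\cN$ is an ordinary two-valued model of $\ZFp$. Its elements are called \emph{individuals}, and $N$ is the model of ZF which is its quotient by $\simeq$. We write $x\trl y$ for $[x\in y]$ and $x\approx y$ for $[x=y]$.

Consider the structure formed by the individuals, with $\trl$ as membership, $\approx$ as equality, and the functions of $\cN$. By (1), (3), (4) and induction on the ground formula $F$, this structure satisfies $F(\vec a)$ if and only if $[F(\vec a)]$ holds in $\cN$. By (2), it satisfies ZF, the definitions of the function symbols, and the axioms of equality.

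\begin{theorem}\label{inner}
There is a map $\mu$ from $\cN$ into $N$, defined by a fixed formula of $\cL$, whose image $M$ is a transitive class containing all the ordinals of $N$. For every ground formula $F$, we have
\[
M\models F(\mu a_1,\ldots,\mu a_k)\quad\Leftrightarrow\quad\cN\models[F(a_1,\ldots,a_k)],
\]
where the constant $\cA$ is interpreted in $M$ by $\mu\cA$.
\end{theorem}

We define $\mu$ by the recursion $\mu x=\{\mu y\,;\ y\trl x\}$. Let us check that this can be done in $\ZFp$.

By (1), the function symbols for the ordered pair and its projections $p_0,p_1$ give a pairing of individuals. For an individual $g$, we write $g(x,a)$ if there is some $u\eps g$ such that $p_0u\approx x$ and $p_1u\simeq a$. We call $g$ an \emph{approximation} if, whenever $g(x,a)$ holds, every $y\trl x$ is in the domain of $g$, and the $\in$-elements of $a$ are the values of $g$ at these $y$.

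Axiom (5) allows induction on $\trl$. It shows that any two values given to the same $x$ by approximations are equivalent for $\simeq$. So a union of approximations is an approximation. Suppose that each $y\trl x$ is in the domain of an approximation. For such a $y$, we have $y\approx n(x,y)$ by (2), and $n(x,y)\eps w(x)$ by (6). Collection on $w(x)$, with comprehension and union, therefore gives one approximation defined at all these $y$, and an individual $a$ whose elements are their values. By adding the pair $(x,a)$, we get an approximation defined at $x$. By (5), $\mu$ is defined everywhere.

The image $M$ is transitive. Since $\trl$ is extensional modulo $\approx$, an induction on $\trl$ shows that $\mu x=\mu y$ if and only if $x\approx y$. Hence $\mu x\in\mu y$ if and only if $x\trl y$. So $\mu$ induces an isomorphism, which gives the stated equivalence.

By (7) and (3), $y\eps x$ implies $[\rk y<\rk x]$, that is $\rk\mu y<\rk\mu x$. By $\varepsilon$-induction, the rank of $x$ in $N$ is at most $\rk\mu x$. So $M$ has elements of arbitrarily large rank. As it is a transitive model of ZF, it contains all the ordinals.
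\cqfd

\subsection*{The subsets of $M$}

\begin{theorem}\label{unions}
Let $z\in N$ be a subset of $M$. There is a family $(A_t)_{t\in\mu\Lambda}$, belonging to $M$, such that $z$ is the union of those $A_t$ which are contained in $z$.
\end{theorem}

We also denote by $z$ an individual which represents this set. Since $z\subset V_\alpha^M$ for some $\alpha$, there is an individual $a$ such that $z\subset\mu a$. Let $X(x,z)$ be the formula $\mu x\in z$ of $\cL$. In the ground model, we define a function symbol $\Phi$ as follows: $\Phi(a,z)$ is the function with domain $\Lambda$ given by
\[
t\ \mapsto\ \{y\in a\,;\ t\force X(y,z)\}.
\]
We put $A=\mu\Phi(a,z)$. By theorem~\ref{inner}, it is a family of subsets of $\mu a$ indexed by $\mu\Lambda$. For $t\trl\Lambda$ and $y\trl a$, we have $\mu y\in A_{\mu t}$ if and only if $[t\force X(y,z)]$.

Let $\mu x\in z$. By (8), there is an individual $t\trl\Lambda$ such that $[t\force X(x,z)]$, and such that $\mu\,m_X(t,x,y,z)\in z$ for every $y$. The first property gives $\mu x\in A_{\mu t}$. Now let $\mu y$ be any element of $A_{\mu t}$. We have $[t\force X(y,z)]$, hence $m_X(t,x,y,z)\approx y$ by the definition of $m_X$. The second property then gives $\mu y\in z$. Therefore $\mu x\in A_{\mu t}\subset z$.
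\cqfd

If $\cN$ satisfies $[\Lambda\text{ is countable}]$, then $\mu\Lambda$ is countable in $M$, and we obtain the following property:

(U)~~\emph{For every set $z\subset M$, there is a sequence $(A_n)_{n\in\omega}$ in $M$ such that $z=\bigcup\{A_n\,;\ A_n\subset z\}$.}

{\small{\bfseries Remark.} Property (U) is all that is needed for the L\'evy--Solovay argument. Let $\cU$ be a measure on $\kappa$ in $M$, and let $f:\kappa\to\gamma$ be in $N$, with $\gamma<\kappa$. We apply (U) to the graph of $f$. The sets $\kappa\cap\operatorname{dom}A_n$ which are not in $\cU$ do not cover $\kappa$. So some $A_n\subset f$ has its domain in $\cU$, and $f$ is constant on an element of $\cU$. By corollary~\ref{method}, one quasi-proof realizes ``there is a measurable cardinal'' in all countable algebras, if this sentence is true. For realizability models of this axiom, see~\cite{fgm}.\par}

\section*{Generic ultrapowers}

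We write $\RR$ for $2^\omega$, and $\CCR$ for the axiom of countable choice for sets of reals. A set is \emph{somewhere comeager} if it contains a countable intersection of dense open subsets of some nonempty open set. A model of ZF will be called \emph{tame} if it satisfies the two following axioms:

$\bullet$~~every function from $\RR$ into the ordinals is constant on a somewhere comeager set;\\
$\bullet$~~every family $(Y_x)_{x\in\RR}$ of nonempty sets has a choice function on a somewhere comeager set.

We shall see in proposition~\ref{tame} that the usual models of determinacy are tame. In this section, we argue in $N$, and we prove:

\begin{theorem}\label{ultra}
Suppose that $M$ satisfies $\CCR$ and has property \emph{(U)}. Let $\cW$ be a tame inner model of $M$ which contains all the reals of $M$. Then there is an elementary embedding of $\cW$ into a transitive class $\cW^*$ which contains all the ordinals and all the reals of $N$.
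\end{theorem}

The embedding and the class $\cW^*$ will be defined uniformly from $M$ and $\cW$. As usual, elementarity is a scheme.

\subsection*{Generic reals}

Let $Z\in M$ be a subtree of $2^{<\omega}$. A set $\Delta\subset Z$ is \emph{dense} if each node of $Z$ has an extension in $\Delta$. A branch $z\in N$ of $Z$ is \emph{generic for $Z$} if it has an initial segment in each dense set $\Delta\in M$. A real is called \emph{generic} if it is generic for some tree of $M$ without terminal nodes.

\begin{lemma}\label{generic}
For each finite sequence $\vec r$ of reals of $N$, there are a generic real $z$ and a recursive map $p$ such that $p(z)=\vec r$.
\end{lemma}

By interleaving, we may suppose that $\vec r$ is a single real $r$. By $\CCR$, every Borel set $P$ of $M$ has a code in $M$, and this code defines a set $P^N$ in $N$. Since $\Sigma^1_1$ formulas are absolute, $P^N$ does not depend on the code. The map $P\mapsto P^N$ commutes with complements and with the intersections of sequences belonging to $M$. Let $\cU$ be the set of those Borel sets $P$ of $M$ such that $r\in P^N$.

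We apply (U) to $\cU$, and we replace each $A_n$ by the filter $\cF_n$ of Borel sets, possibly improper, which is generated by its Borel elements. The sequence $(\cF_n)$ is in $M$, and $\cU$ is the union of those $\cF_n$ which it contains. These ones are proper.

We now work in $M$. Given $n$ and $k$, if there is a set in $\cF_n$ whose complement is in $\cF_k$, we choose one, by $\CCR$, and call it $C_{n,k}$. Otherwise, we put $C_{n,k}=\RR$. Let
\[
P_{2n}=\{x\,;\ x(n)=1\},\qquad P_{2n+1}=\bigcap_kC_{n,k}.
\]
For $u\in2^{<\omega}$, let $H_u$ be the set of reals $x$ such that $x\in P_i\Leftrightarrow u(i)=1$ for all $i$ less than the length of $u$. Let $Z$ be the set of those $u$ such that $H_u$ belongs to some proper filter $\cF_k$. It is a tree, and it belongs to $M$.

In $N$, we define $z$ by: $z(i)=1\Leftrightarrow P_i\in\cU$. Then $r(n)=z(2n)$ for all $n$. Moreover, $H_u\in\cU$ if and only if $u$ is an initial segment of $z$. In particular, $z$ is a branch of $Z$.

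Let $\Delta\in M$ be dense in $Z$, and suppose that it contains no initial segment of $z$. Then the complement $C$ of $\bigcup_{u\in\Delta}H_u$ is in $\cU$. Take $n$ such that $C\in\cF_n\subset\cU$. All the sets $C_{n,k}$ are in $\cU$, so that $z(2n+1)=1$. Take $u\in\Delta$ which extends $z{\restriction}(2n+2)$, and a proper filter $\cF_k$ which contains $H_u$. Since $H_u$ is disjoint from $C$, the complement of $C$ is in $\cF_k$. By the definition of $C_{n,k}$, the complement of $C_{n,k}$ is therefore in $\cF_k$. But $H_u\subset P_{2n+1}\subset C_{n,k}$, which contradicts the fact that $\cF_k$ is proper. Thus $z$ is generic for $Z$.

It remains to remove the terminal nodes. The nodes of $Z$ which are terminal, or have no terminal extension, form a dense set. So some initial segment $u_0$ of $z$ has no terminal extension. The nodes of $Z$ comparable with $u_0$ form a tree without terminal nodes. The real $z$ is generic for it, since a dense subset of it becomes dense in $Z$ when we add the nodes incomparable with $u_0$.
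\cqfd

\subsection*{The ultrafilter of a real}

We write $\RR_M$ for the set of reals of $M$, which is also that of $\cW$. Let $\vec r$ be a sequence of $k$ reals of $N$. We define $\cU_{\vec r}$ as the set of those $A\subset\RR_M^k$, $A\in\cW$, for which there is a $\Sigma^1_1$ formula $\sigma$, with parameters in $\RR_M$, such that
\[
\sigma(\vec r)\qquad\text{and}\qquad\{\vec x\in\RR_M^k\,;\ \sigma(\vec x)\}\subset A .
\]

\begin{lemma}\label{filters}
i)~$\cU_{\vec r}$ is a proper filter on the subsets of $\RR_M^k$ which belong to $\cW$.\\
ii)~If $p:\RR^k\to\RR^l$ is recursive, then $A\in\cU_{p(\vec r)}\Leftrightarrow p^{-1}(A)\in\cU_{\vec r}$, the inverse image being taken in $M$.\\
iii)~If $z$ is generic, then every family $(Y_x)_{x\in\RR_M}$ of nonempty sets which belongs to $\cW$ has, in $\cW$, a choice function on an element of $\cU_z$.\\
iv)~Every function of $\cW$ from $\RR_M^k$ into the ordinals is constant on an element of $\cU_{\vec r}$. In particular, $\cU_{\vec r}$ is an ultrafilter.
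\end{lemma}

i)~The $\Sigma^1_1$ formulas are closed under conjunction. If $\sigma(\vec r)$ holds, then $\exists\vec x\,\sigma(\vec x)$ holds in $M$ by absoluteness, so that $\emptyset\notin\cU_{\vec r}$.

ii)~If $\sigma(\vec y)$ is a witness for $A$, then $\sigma(p(\vec x))$ is one for $p^{-1}(A)$. If $\sigma(\vec x)$ is a witness for $p^{-1}(A)$, then, by absoluteness, $\exists\vec x(\sigma(\vec x)\land\vec y=p(\vec x))$ is one for $A$.

iii)~Let $z$ be generic for a tree $Z$ without terminal nodes. Note that $Z\in\cW$. For $u\in Z$, let $Z_u$ be the compact space, computed in $\cW$, of the branches of $Z$ which extend $u$.

Suppose that $u$ is an initial segment of $z$, and that $(O_n)\in\cW$ is a sequence of dense open subsets of $Z_u$. Then $\bigcap_nO_n\in\cU_z$. Indeed, let $\Delta_n$ be the set of those $v\in Z$ which are incomparable with $u$ or satisfy $Z_v\subset O_n$. Each $\Delta_n$ is dense. So we can take for $\sigma(x)$ the formula: ``$x$ is a branch of $Z$ which extends $u$ and has an initial segment in each $\Delta_n$''.

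Now let $\Delta$ be the set of those $u\in Z$ such that, in $\cW$, the family has a choice function on a comeager subset of $Z_u$. Each space $Z_u$ has an isolated point or is homeomorphic to $2^\omega$. Since $\cW$ is tame, it follows that $\Delta$ is dense. Hence $z$ has an initial segment in $\Delta$, which gives the result.

iv)~Let $f$ be such a function. By lemma~\ref{generic}, we have $\vec r=p(z)$ with $z$ generic. We repeat the proof of (iii), with the first axiom of tameness instead of the second. It shows that $f\circ p$ is constant on an element of $\cU_z$. We conclude by (ii). The last assertion is the case of a function with values in $\{0,1\}$.
\cqfd

\subsubsection*{End of the proof of theorem~\ref{ultra}}

We consider the class of all pairs $(f,r)$, where $f\in\cW$ is a function with domain $\RR_M$ and $r$ is a real of $N$. A formula $F$ of ZF is said to hold \emph{almost everywhere} of $(f_1,r_1),\ldots,(f_k,r_k)$ if
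\[
\{\vec x\in\RR_M^k\,;\ \cW\models F(f_1x_1,\ldots,f_kx_k)\}\in\cU_{\vec r}\,.
\]
By lemma~\ref{filters}(ii), this is not affected by permuting or repeating the pairs, nor by adding pairs which do not occur in $F$. We define membership and equality between pairs as membership and equality almost everywhere.

We show, by induction on $F$, that $F$ holds in this structure if and only if it holds almost everywhere. For $\neg$ and $\land$, this is because $\cU_{\vec r}$ is an ultrafilter. If $F$ holds almost everywhere of $(g,s),(f_1,r_1),\ldots,(f_k,r_k)$, then $\exists y\,F$ clearly holds almost everywhere of the $(f_i,r_i)$.

Conversely, suppose that $\exists y\,F$ holds almost everywhere of the $(f_i,r_i)$. By lemma~\ref{generic}, $\vec r=p(z)$ with $z$ generic. For $x\in\RR_M$ and $p(x)=(x_1,\ldots,x_k)$, let $Y_x$ be the set of those $y\in\cW$ of least rank such that $\cW\models F(y,f_1x_1,\ldots,f_kx_k)$. If there is no such $y$, let $Y_x=\{\emptyset\}$. Lemma~\ref{filters}(iii) gives a choice function $g\in\cW$ on an element of $\cU_z$, and we extend it to $\RR_M$ by the value $\emptyset$. By lemma~\ref{filters}(ii), applied to $p$ and then to $x\mapsto(x,p(x))$, the formula $F$ holds almost everywhere of $(g,z),(f_1,r_1),\ldots,(f_k,r_k)$. This completes the induction.

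In particular, the structure is extensional, and the constant functions give an elementary embedding $j$ of $\cW$ into it.

By lemma~\ref{filters}(iv), for each pair $(f,r)$ there is a unique ordinal $\alpha$ such that $\{x\,;\ \rk(fx)=\alpha\}\in\cU_r$. This ordinal decreases when we pass to a member, so that the structure is well founded. Each member of $(f,r)$ is equal to a pair $(g,s)$ such that $g$ takes its values in $\{\emptyset\}\cup\bigcup_xfx$, and these pairs form a set. Therefore the structure collapses onto a transitive class $\cW^*$, with which we identify it.

By lemma~\ref{filters}(iv) again, each ordinal of $\cW^*$ is of the form $j\alpha$. Hence $j\alpha=\alpha$ for all $\alpha$, and $\cW^*$ contains all the ordinals. Finally, let $r$ be a real of $N$. For each integer $n$, we have $\{x\,;\ x(n)=r(n)\}\in\cU_r$. So the pair $(\mathrm{id},r)$ collapses to $r$, and $r\in\cW^*$.
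\cqfd

\section*{The axiom of determinacy}

We use the following classical consequences of ZF + AD (see~\cite{mos,kw}):

(a)~~$\CCR$;\\
(b)~~every set of reals has the Baire property;\\
(c)~~every family $(Y_x)_{x\in\RR}$ of nonempty sets \emph{of reals} has a choice function on a comeager set.

With dependent choice for reals $\mathrm{DC}_{\RR}$, the theorems of Wadge and Martin also give:

(d)~~each set of reals has an ordinal \emph{Wadge rank}; if $A$ and $A'$ have the same rank, then $A'$ is a continuous inverse image of $A$ or of its complement.

Properties (a), (b) and (c) also hold in Solovay's model~\cite{solovay}, by which we mean the class $L(\RR)$ after the L\'evy collapse of an inaccessible cardinal.

\begin{proposition}\label{tame}
The following models are tame:\\
i)~the models of $\mathrm{ZF}+\mathrm{AD}+V=L(\RR)$, and Solovay's model;\\
ii)~the models of $\mathrm{ZF}+\mathrm{AD}+\mathrm{DC}_{\RR}+V=L(\mathcal{P}(\RR))$.
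\end{proposition}

The first axiom follows from (a) and (b) by a well known argument. Suppose that all the fibres of a function $f$ from $\RR$ into the ordinals are meager. Let $\alpha$ be least such that $X=\{x\,;\ fx<\alpha\}$ is not meager. For each $y\in X$, the set $\{x\,;\ fx\le fy\}$ is meager. By the Kuratowski--Ulam theorem, $\{(x,y)\in X^2\,;\ fx\le fy\}$ is meager. By symmetry, so is $X^2$, and hence so is $X$, a contradiction. Thus some fibre is not meager, and by (b) it is somewhere comeager.

Now let $(Y_x)_{x\in\RR}$ be a family of nonempty sets. We claim that there are a set $A$ of reals and a somewhere comeager set $G$ such that, for each $x\in G$, some element of $Y_x$ is ordinal definable from $A$ and a real.

In case (i), every set is ordinal definable from a real, and we take $A=\emptyset$ and $G=\RR$. In case (ii), every set is ordinal definable from a set of reals. Let $fx$ be the least Wadge rank of a set of reals from which some element of $Y_x$ is ordinal definable. The function $f$ has a constant value on a somewhere comeager set $G$. We take for $A$ any set with this Wadge rank, and the claim follows from (d).

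By (c), there is a function $x\mapsto y_x\in\RR$ on a somewhere comeager subset of $G$, such that some element of $Y_x$ is ordinal definable from $A$ and $y_x$. We choose the first such element, in the canonical well ordering of the sets which are ordinal definable from $A$ and $y_x$.
\cqfd

We now fix a class $\cW$, given by a formula which, provably in ZF, defines an inner model containing all the reals. The main examples are $L(\RR)$ and $L(\mathcal{P}(\RR))$. We denote by $\cW^*$ the class of $\cL$ which is constructed in the proof of theorem~\ref{ultra} from the interpretation of $\cW$ in $M$.

\begin{theorem}\label{main}
From each sentence $F$ of \emph{ZF}, one can compute a quasi-proof $\theta_F$ with the following property. Suppose that, in the ground model, $\CCR$ holds, $\cW$ is tame and $\cW\models F$. Then, in every countable algebra:
\begin{center}
$\theta_F\force$ ``$\cW^*$ is transitive, contains all the ordinals and all the reals, and satisfies $F$''.
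\end{center}
When $\cW$ is $L(\RR)$, the same holds with the sentence $F^{L(\RR)}$ of \emph{ZF} in place of this one.
\end{theorem}

Let $H$ be the ground sentence ``$\Lambda$ is countable, $\CCR$ holds, $\cW$ is tame and $\cW\models F$''. Let $\cN$ be a model of $\ZFp+[H]$. By theorem~\ref{inner}, $M$ satisfies $H$. By theorem~\ref{unions}, it has property (U). So theorem~\ref{ultra} applies, and the sentence in quotation marks holds in $\cN$.

If $\cW$ is $L(\RR)$, then $\cW^*$ satisfies $\mathrm{ZF}+V=L(\RR)$ by elementarity. It is transitive and has the same ordinals and the same reals as $N$. It is therefore the class $L(\RR)$ of $N$, and $F^{L(\RR)}$ holds in $\cN$.

In both cases, corollary~\ref{method} gives the quasi-proof.
\cqfd

\begin{corollary}\label{ad}
There is a quasi-proof $\mathsf{ad}$ such that the following are equivalent, in every ground model of $\mathrm{ZF}+\CCR$:\\
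i)~\emph{AD} holds in $L(\RR)$;\\
ii)~$\mathsf{ad}\force\mathrm{AD}^{L(\RR)}$ in every countable realizability algebra.\\
When they hold, for every sentence $F$ true in $L(\RR)$, one quasi-proof realizes $F^{L(\RR)}$ in all countable algebras.
\end{corollary}

If (i) holds, then $L(\RR)$ is tame by proposition~\ref{tame}. Theorem~\ref{main} gives the last assertion, and it gives (ii) when $F$ is AD.

Conversely, consider a standard algebra with $\bbot=\emptyset$. Then $|X|=\Lambda$ if $\|X\|=\emptyset$, and $|X|=\emptyset$ otherwise. So the realized formulas are those which are true in a two-valued model of $\ZFe$. Its individuals are the sets of the ground model, and $b\eps a$ means that $(b,\pi)\in a$ for some stack $\pi$. The map defined by $\bar a=\{\bar b\,;\ b\eps a\}$ is an isomorphism from the quotient of this model by $\simeq$ onto the ground model. Hence each realized sentence of ZF is true, and (ii) implies (i).
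\cqfd

{\small{\bfseries Remarks.}\\
i)~By a theorem of Kechris~\cite{kechris}, AD implies dependent choice in $L(\RR)$. So corollary~\ref{ad} gives programs for all of ZF + DC + AD. If the ground model satisfies $\mathrm{AD}_{\RR}$, then $L(\mathcal{P}(\RR))$ satisfies $\mathrm{AD}_{\RR}$ and $\mathrm{DC}_{\RR}$, and theorem~\ref{main} gives a program for $\mathrm{AD}_{\RR}$. Starting from Solovay's model, we get a program for ``every set of reals is Lebesgue measurable''.\\
ii)~The proof of corollary~\ref{method} shows that $\mathsf{ad}$ has the form $\theta\;\idle$. The term $\theta$ realizes $[H]\to\mathrm{AD}^{L(\RR)}$ whether or not determinacy is true. Apart from the usual programs for logic and $\ZFe$, its only recursive components are $\idle$, $\parr$ and $\rec$. Determinacy is used at one point, to guarantee that a coroutine which never does anything is an acceptable argument for $\theta$.\par}

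\subsubsection*{From proofs to programs}

\begin{corollary}\label{programs}
One can compute a quasi-proof $a_F$ for each sentence $F$ of \emph{ZF}, and a quasi-proof $\delta_G$ for each sentence $G$ of second order arithmetic, with the following property. Suppose that, in the ground model, $\CCR$ holds, $\cW$ is tame, and $F_1,\ldots,F_n$ are true in $\cW$. If
\[
x_1:F_1,\ldots,x_n:F_n\vdash t:G
\]
in classical natural deduction, then $\delta_G\,\bigl(t[a_{F_1}/x_1,\ldots,a_{F_n}/x_n]\bigr)\force G$ in every countable algebra.
\end{corollary}

Here $G$ is written in the language of ZF, and the axioms of equality which are used are counted among the $F_i$. Define, in $\cL$, $\rho x=x$ if $x\in\cW^*$ and $\rho x=\emptyset$ otherwise. Let $F^\sharp$ be obtained from $F$ by replacing each atomic formula $A(x,y)$ with the formula of $\cL$ which expresses $A(\rho x,\rho y)$. This substitution commutes with $\bot$, $\to$ and $\forall$. So we have $x_1:F_1^\sharp,\ldots,x_n:F_n^\sharp\vdash t:G^\sharp$, with the same term $t$.

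Under the hypotheses of theorem~\ref{ultra}, $\rho$ maps the universe onto $\cW^*$, so that a sentence $F^\sharp$ holds if and only if $\cW^*\models F$. Since $\cW^*$ contains all the reals, $G^\sharp$ implies $G$. As in the proof of theorem~\ref{main}, corollary~\ref{method} gives $a_F\force F^\sharp$ when $\cW\models F$, and $\delta_G\force G^\sharp\to G$. We conclude by the adequacy lemma.
\cqfd

The sentence $G$ is realized with its usual meaning: its quantifiers range over all the integers and all the reals of the realizability model. This would fail if we had only relativized the proof to $M$.

\subsubsection*{Determinacy in the whole model}

Let BP be the sentence ``every set of reals has the Baire property'', which is a consequence of AD.

\begin{theorem}\label{limit}
From each sentence $F$ of \emph{ZF}, one can compute a quasi-proof which realizes $\mathrm{BP}\to F$ in every countable algebra, provided that $F$ is true in the ground model.\\
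In particular, if the ground model satisfies the axiom of choice, one quasi-proof realizes $\neg\mathrm{AD}$ in all countable algebras.
\end{theorem}

By corollary~\ref{method} and theorems~\ref{inner} and~\ref{unions}, it is enough to show that (U) and $N\models\mathrm{BP}$ imply $N=M$. We adapt the usual argument for Cohen extensions.

The set $\RR_M$ is not meager in $N$. Indeed, suppose that it is covered by a sequence $(C_k)$ of nowhere dense sets. We apply (U) to $z=\{(k,x)\,;\ x\in C_k\cap\RR_M\}$. If $A_n\subset z$, then each section $\{x\in\RR_M\,;\ (k,x)\in A_n\}$ is nowhere dense, in $N$ and hence in $M$. So $\RR_M$ is covered by those sections of the sets $A_n$ which are nowhere dense in $M$. They form a countable family of $M$, which contradicts Baire's theorem in $M$.

By BP, the set $\RR_M$ is comeager in some basic open set. It is invariant under finite changes, and so it is comeager. For each real $r$, it therefore meets its translate by $r$, for addition modulo~2. Since $\RR_M$ is a group, $r\in M$.

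Now let $z\subset M$ be any set, and let $(A_n)$ be given by (U). The set of integers $\{n\,;\ A_n\subset z\}$ is in $M$, hence $z\in M$. By $\in$-induction, $N=M$.

For the last assertion, we take for $F$ the axiom of choice, which contradicts BP.
\cqfd

{\small{\bfseries Remark.} Even if the ground model satisfies AD, no quasi-proof realizes AD itself in all countable algebras. Indeed, Cohen forcing is such an algebra~\cite{kr4,matthews}, and AD fails in a Cohen extension~\cite{it}.\par}

\end{document}
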